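\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent Proof. \quad}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{\Large\bf The Range of Validity of the Soft Edge Limit\\ for Random Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\bf Abstract\end{center}
\noindent
Consider a uniform random involution with $n$ two cycles and $m$ fixed points. Forrester, Nagao and Rains found the joint limit law of a fixed number $l$ of rows of its Robinson--Schensted shape, for $m$ within $O(n^{1/3})$ of $\sqrt{2n}$. We let $l$ and $m$ depend arbitrarily on $n$, and ask when the unscaled rows can be coupled to the limit process with bounded error. This is possible if and only if $l=o(n^{1/5})$ and $m\le\sqrt{2n}+o(n^{3/7})$. If the first row is left out, no condition on $m$ is needed. For the even rows the approximation holds in total variation. We also find the law of the first row throughout the supercritical range.

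\section{Introduction}

Let $\lambda=(\lambda_1,\lambda_2,\dots)$ be the Robinson--Schensted shape of a permutation of $N$ symbols. Thus $\lambda_1+\cdots+\lambda_k$ is the largest number of symbols that can be covered by $k$ increasing subsequences. For a uniform permutation any fixed number of rows, centred at $2\sqrt N$ and divided by $N^{1/6}$, converge to the largest points of the GUE soft edge process \cite{BDJ,BOO,Jo,Ok}.

Our subject is a uniform involution with $n$ two cycles and $m$ fixed points. Throughout we write
$$t=\sqrt{2n},\qquad \eps=t^{-1/3}.$$
Baik and Rains \cite{BR} showed that for $m=[\alpha t]$ the first row has GSE, GOE or Gaussian fluctuations according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. They also treated the second row, and the transition near $\alpha=1$. The joint law in the transition window is the main theorem of Forrester, Nagao and Rains \cite{FNR}: for fixed $w\in\mathbb R$ and fixed $l$,
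\begin{equation}\label{FNR}
m=[t-2wt^{2/3}]\quad\Longrightarrow\quad
\big(\eps(\lambda_j-2t)\big)_{j\le l}\to(X_1,\dots,X_l)\quad\mbox{in distribution}.
\end{equation}
Here $X_1,X_2,\dots$ are the points, in decreasing order, of an explicit Pfaffian process with parameter $w$, which interpolates between the GOE and GSE soft edges. Denote their distribution function by $F(s_1,\dots,s_l;w)$. (The scaling in \cite{FNR} uses $2n+m$ in place of $2n$, which makes no difference to (\ref{FNR}).)

Related limits are now known for Pfaffian Schur processes \cite{BBCS} and their line ensembles \cite{DY}, also away from criticality \cite{DZ,DDY}. Guionnet and Huang \cite{GH} proved edge universality for Jack--Plancherel measures, which include the case $m=0$. Bornemann \cite{Bo} obtained error terms, and conditional expansions, for the law of $\lambda_1$ when $m=0$ or $m$ is unconstrained. These edge limit theorems concern a fixed number of rows, with a boundary parameter that is either fixed or confined to the critical window.

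We determine how far the description (\ref{FNR}) extends in $l$ and in $m$, at the precision of a bounded number of boxes. For arbitrary $m\ge1$ define the parameter of the limit process by
\begin{equation}\label{w}
w=\tfrac12\,t^{1/3}\log(t/m).
\end{equation}
In the critical window this agrees with (\ref{FNR}) up to $o(1)$. The following is our main result.

\begin{thm}\label{T1}
Let $m=m(n)\ge1$ and $l=l(n)\ge2$ be arbitrary, and let $X_1,X_2,\dots$ have the parameter (\ref{w}). Fix $a\in\mathbb R$ and put $Y_j=2t+a+t^{1/3}X_j$.
\begin{itemize}
\item[(i)] If $l=o(n^{1/5})$, there is a coupling in which, with probability tending to one,
$$|\lambda_j-j-Y_j|<\tfrac12\quad(j\mbox{ even},\ j\le l),\qquad
|\lambda_j-j-Y_j|\le2\quad(j\mbox{ odd},\ 3\le j\le l).$$
\item[(ii)] If in addition $m\le\sqrt{2n}+o(n^{3/7})$, the coupling can be chosen so that the second bound also holds for $j=1$.
\item[(iii)] Both conditions are necessary. If $\max_{2\le j\le l}|\lambda_j-j-Y_j|$ is bounded in probability in some coupling, then $l=o(n^{1/5})$. If $\lambda_1-Y_1$ is bounded in probability in some coupling, then $m\le\sqrt{2n}+o(n^{3/7})$.
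\end{itemize}
\end{thm}

For the even rows, part (i) is an approximation in total variation by the rounded limit process. Taking $a=\pm2$ in (ii) gives, under the same two conditions,
$$\sup_{s_1,\dots,s_l}\Big|\Pr\big(\eps(\lambda_j-j-2t)\le s_j,\ j=1,\dots,l\big)-F(s_1,\dots,s_l;w)\Big|\to0 .$$
For larger $m$ only the first row is left undescribed. Its law is given by our second theorem, which extends the Gaussian limit of \cite{BR} from fixed $\alpha>1$ to the whole supercritical range.

\begin{thm}\label{T2}
Suppose $w\to-\infty$, and put $\kappa=2n/m$, $\varsigma^2=\kappa(1-\kappa/m)$. If $\kappa\to\infty$, then $(\lambda_1-m-\kappa)/\varsigma$ converges to a standard normal variable. If $\kappa\to\kappa_0<\infty$, then $\lambda_1-m$ converges to a Poisson variable of mean $\kappa_0$. Both limits hold, in probability, for the conditional law given all the even rows.
\end{thm}

\section{Even and Odd Rows}

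\subsection{Strategy}

We compare the involution with a much larger one, whose quantities carry a hat. The limit process enters only at the end, through (\ref{FNR}). The even rows form a discrete $\beta=4$ log-gas whose law does not depend on $m$. Given these, the odd rows are exactly the integer parts of the roots of a random secular equation. Section 3 locates the even rows, Section 4 couples the even rows of the two involutions, and Section 5 compares the two secular equations.

The letters $C,c$ denote positive constants, and w.h.p.\ means with probability tending to one. We write $A=O_P(B)$ if $A/B$ is bounded in probability. We write $A\prec B$ if for every $\delta>0$ we have $|A|\le t^\delta B$ w.h.p., simultaneously over the stated range of any arguments. Finally $\Delta(x)=\prod_{i<j}(x_i-x_j)$.

\subsection{The joint p.d.f.\ and a secular equation}

Put $k_j=\lambda_j-j$, and let $f_\lambda$ count the standard tableaux of shape $\lambda$. The Robinson--Schensted correspondence gives (see \cite[\S3.1]{FNR})
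\begin{equation}\label{pdf}
\Pr(\lambda)=2^nn!\,m!\,\omega(\lambda),\qquad
\omega(\lambda):=\frac{f_\lambda}{|\lambda|!}=\frac{\Delta(k_1,\dots,k_M)}{\prod_{j\le M}(k_j+M)!},
\end{equation}
on the partitions with $|\lambda|=2n+m$ and $\sum_j(-1)^{j-1}\lambda_j=m$. Here $M$ is any sufficiently large integer. Set
$$\mu=(\lambda_2,\lambda_2,\lambda_4,\lambda_4,\dots),\qquad h_j=\mu_j-j,\qquad y_j=k_{2j}=h_{2j}=h_{2j-1}-1 .$$
The constraints say that $|\mu|=2n$ and that $\lambda/\mu$ is a horizontal strip of $m$ boxes. Thus $h_j\le k_j<h_{j-1}$, where $h_0=\infty$.

Let $\xi_1,\xi_2,\dots$ be independent exponential variables of mean one, independent of $\mu$, and define
\begin{equation}\label{sM}
s(z)=\lim_{M\to\infty}\Big(\sum_{j\le M}\frac1{z-h_j}-\log\frac Mt\Big),\qquad
\mathcal M(z)=s(z)+\sum_{j\ge1}\frac{\xi_j-1}{z-h_j}.
\end{equation}
Almost surely $\mathcal M$ decreases from $\infty$ to $-\infty$ on each interval $(h_j,h_{j-1})$. An integer which is not one of the $h_j$ will be called a hole.

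\begin{prop}\label{sec}
The law of $\mu$ does not depend on $m$. Let $v_m$ be the $m$th largest value taken by $\mathcal M$ at the holes, and let $x_j\in(h_j,h_{j-1})$ solve $\mathcal M(x_j)=v_m$. Given $\mu$, the sequence $([x_j])_{j\ge1}$ has the law of $(k_j)_{j\ge1}$, and $te^{-v_m}$ has the gamma distribution with shape $m$ and scale one.
\end{prop}

\pf Take $M>2n$. For $\vartheta>0$ define $x_1>\dots>x_M$ by
$$\vartheta-\sum_{j\le M}\frac{\xi_j}{z-h_j}=\vartheta\prod_{j\le M}\frac{z-x_j}{z-h_j}.$$
We begin with the Dixon--Anderson calculation, as used for continuous ensembles in \cite{FR}. Expansion at infinity gives $\sum\xi_j=\vartheta\sum(x_j-h_j)$. Taking residues gives $\partial\xi_j/\partial x_i=\xi_j/(x_i-h_j)$. By the Cauchy determinant, $x$ therefore has density
\begin{equation}\label{DA}
\vartheta^M\frac{\Delta(x)}{\Delta(h)}e^{-\vartheta\sum(x_j-h_j)},\qquad h_j<x_j<h_{j-1}.
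\end{equation}
Now keep $\xi$ fixed and let $\vartheta$ decrease from $\infty$ to $0$. The root $x_i$ increases from $h_i$ with speed
$$\frac{\prod_j(x_i-h_j)}{\vartheta\prod_{j\ne i}(x_i-x_j)},$$
and $[x]$ jumps whenever a root crosses a hole.

Let $k$ correspond to a horizontal strip of $m$ boxes. Consider the probability that $[x]$ enters $k$, by a jump of coordinate $i$, at a level in $d\vartheta$. Changing variables from $\xi$ to $(\vartheta,(x_j)_{j\ne i})$ at $x_i=k_i$, we see that it is the integral of (\ref{DA}) times the speed over $x_j\in[k_j,k_j+1)$, $j\ne i$. Averaging over independent identically distributed shifts of the variables leaves a Vandermonde determinant unchanged. With $q=e^{-\vartheta}$ the probability is thus
$$q^m(1-q)^{M-1}\frac{\Delta(k)}{\Delta(h)}\,\frac{\prod_j(k_i-h_j)}{\prod_{j\ne i}(k_i-k_j)}\,d\vartheta .$$
The last fractions are the residues of $\prod_j(z-h_j)/(z-k_j)$, so they sum to $m$. Hence the $m$th jump occurs at a value of $q$ with the beta$(m,M)$ law, and it leads to $k$ with probability
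$$\frac{m!(M-1)!}{(M+m-1)!}\,\frac{\Delta(k)}{\Delta(h)}\ \longrightarrow\ \frac{m!\,\omega(\lambda)}{\omega(\mu)}\qquad(M\to\infty).$$

The first $m$ holes to be crossed are those at which $\sum_{j\le M}\xi_j/(z-h_j)$ is largest. They lie in the finite set of holes not exceeding $h_1+m$, on which $\mathcal M$ almost surely has no ties. We may therefore let $M\to\infty$. The limiting probabilities sum to one, and comparison with (\ref{pdf}) gives both statements about $\mu$ and $k$. Finally $Mq\to te^{-v_m}$. \epf

\subsection{The growth of the even rows}

With $d_{ij}=y_i-y_j$ and $M>n+1$, the law of $y$ is
\begin{equation}\label{Q}
\mathbb Q_n(y)=2^nn!\,\frac{\prod_{i<j\le M}d_{ij}^2(d_{ij}^2-1)}{\prod_{i\le M}(y_i+2M)!\,(y_i+2M+1)!}.
\end{equation}
This is a Jack--Plancherel measure. Following Kerov \cite{Ke}, define $u_i^\pm(y)\ge0$ by
$$G(z)=\frac1{z+2M+2}\prod_{j\le M}\frac{z-y_j+2}{z-y_j}=\sum_i\frac{u_i^+}{z-y_i},\qquad
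\frac1{G(z-2)}=z-\sum_i\frac{u_i^-}{z-y_i}.$$
The function $G$ does not depend on $M$. The move $y\mapsto y+e_i$ multiplies it by
\begin{equation}\label{mult}
1+\frac2{(\zeta-1)(\zeta+2)},\qquad\zeta=z-y_i.
\end{equation}
Expansion at infinity then gives $\sum u_i^+=1$ and $\sum u_i^-=2n$. Computing the residues, we find for each admissible move
\begin{gather}
\mathbb Q_n(y)\,u_i^+(y)=\mathbb Q_{n+1}(y+e_i)\,\frac{u_i^-(y+e_i)}{2n+2},\label{db}\\
u_i^+(y)\,u_i^-(y+e_i)=4\,\frac{y_i+2M+1}{y_i+2M+2}\prod_{j\ne i}\Big(1-\frac2{d_{ij}(d_{ij}+1)}\Big)\le4(1-d_{i,i+1}^{-2}).\nonumber
\end{gather}
By (\ref{db}), a step with probabilities $u_i^+$ carries $\mathbb Q_n$ to $\mathbb Q_{n+1}$. The two relations and the inequality of the means give, for $\alpha\ge0$,
\begin{equation}\label{amgm}
\sqrt{2n+2}\;\E_n\big[u_i^+e^{\alpha(y_i+1/2)}\big]\le\E_n\big[e^{\alpha y_i}(1-d_{i,i+1}^{-2})\big]+\E_{n+1}e^{\alpha y_i}.
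\end{equation}
In particular $\E_nu_i^+\le2/t$. The same inequality controls small gaps.

\begin{lemma}\label{gap}
For $t^{1/3}\le R\le t$ we have $\E_n\sum_ie^{(y_i-2t)/R}d_{i,i+1}^{-2}\le CR^{5/2}t^{-3/2}$.
\end{lemma}

\pf Put $\alpha=1/R$, $\beta=2\sinh(\alpha/2)$ and $\Phi_n=\E_n\sum_ie^{\alpha y_i}$. Summing (\ref{amgm}) over $i$ gives
\begin{equation}\label{kin}
\E_n\sum_ie^{\alpha y_i}d_{i,i+1}^{-2}\le\Phi_n+\Phi_{n+1}-\frac{\sqrt{2n+2}}\beta(\Phi_{n+1}-\Phi_n).
\end{equation}
When $n$ is Poisson with mean $Q/2$, the one-point function of $\{h_j\}$ is $\sum_{r\ge1}(J_{x+r}^2-J_xJ_{x+2r})$, where the Bessel functions have argument $2\sqrt Q$ \cite[\S3.2]{FNR}. Graf's addition formula reads $\sum_xe^{\alpha x}J_xJ_{x+r}=e^{-r\alpha/2}I_r(2\beta\sqrt Q)$. Insert the integral formula for $I_{2r}$ and compare powers of $Q$. The result is
$$\Phi_n=\frac2{\pi(1+e^\alpha)}\int_0^{\pi/2}C_n(2\beta\cos\phi)\sum_{r\ge1}e^{-r\alpha}(1-\cos2r\phi)\,d\phi,\qquad
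C_n(x)=\sum_{r=0}^n\frac{2^rn!\,x^{2r}}{(n-r)!\,(2r)!}.$$
The sum inside the integral lies in $[0,2R]$. Since $n(n-1)\cdots(n-r+1)=n^r(1+O(r^2/n))$ for all $r$, for $0\le x\le2\beta$ we have
$$C_n(x)=\cosh tx+O(\beta^2e^{tx}),\qquad C_{n+1}(x)-C_n(x)=\frac xt\big(\sinh tx+O(\beta^2e^{tx})\big).$$
So the right side of (\ref{kin}) is at most
$$CR\int_0^{\pi/2}\big(e^{2\beta t\cos\phi}(1-\cos\phi+\beta^2)+1\big)\,d\phi\le CR\,e^{2t/R}(R/t)^{3/2},$$
where we used $t/R^3\le1$. \epf

\section{Location of the Even Rows}

\subsection{A local law}

For $\eta=\im z>0$ put $\theta(z)=-\log(tG(z))$ and $\theta_0(z)=\operatorname{arccosh}(z/2t)$, both with imaginary part in $(0,\pi)$. Define
$$f(z)=s(z)+\theta_0(z),\qquad\chi(u)=\frac1\pi\im\theta_0(u+i0),$$
and extend $f$ to the lower half plane by conjugation. Then $f$ is the Stieltjes transform of $\sum_j\delta_{h_j}-\chi(u)\,du$. We have $\chi(u)=0$ for $u\ge2t$, while
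\begin{equation}\label{chi}
\chi(2t-u)=\frac1\pi\sqrt{\frac ut}\Big(1+\frac u{24t}+O(u^2/t^2)\Big),\qquad0\le u\le t.
\end{equation}
Termwise comparison of $s$ and $\theta$ shows that
\begin{equation}\label{sth}
|s(z)+\theta(z)|\le C/\eta,\qquad\mbox{and}\quad|s(z)+\theta(z)|\le C|\im s(z)|/\eta\quad\mbox{if }\eta\ge1.
\end{equation}

The next bound is the analogue of the optimal local law of Bourgade, Mody and Pain \cite{BMP}, and we use their moment method. The loop equation is a version at fixed $n$ of the Nekrasov equation \cite{BGG}. We obtain it from an exchangeable pair of the kind used by Fulman \cite{Fu}.

\begin{prop}\label{ll}
For each $p\ge1$, we have $\|\theta(z)-\theta_0(z)\|_p+\|f(z)\|_p\le C_p/\eta$ whenever $|z+2t|\ge t$.
\end{prop}

\pf It suffices to prove
\begin{equation}\label{imll}
\|\im(\theta-\theta_0)(z)\|_{2p}\le C_p/\eta\qquad(|z+2t|\ge t/2,\ p\in\mathbb N).
\end{equation}
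Indeed, the gradient estimate for harmonic functions then gives $\|(\theta-\theta_0)'\|_{2p}\le C/\eta^2$. We integrate this from $i\infty$ and use (\ref{sth}). In proving (\ref{imll}) we may assume that $\eta$ exceeds a large constant.

Starting from $y$, step up to $y^+$ with probabilities $u_i^+$, and then down to $\tilde y$ with probabilities $u_i^-/(2n+2)$. By (\ref{db}), $y$ and $\tilde y$ are independent and identically distributed given $y^+$. Let $\zeta$ and $\tilde\zeta$ be the quantities in (\ref{mult}) for the moves $y\mapsto y^+$ and $\tilde y\mapsto y^+$. We have $\E[1/\zeta\,|\,y]=G(z)$, and by (\ref{mult})
$$(2n+2)\,\E[1/\tilde\zeta\,|\,y]=z+1-\frac{1-2G(z-1)+2G(z)}{G(z-1)}.$$
Put $\Xi=2\cosh\theta-z/t$ and $q=|e^\theta-1|+|e^{-\theta}-1|+1/\eta$, evaluated at $z$. Using $|(1/G)'|\le\im(1/G)/\eta$ we obtain
\begin{equation}\label{loop}
\frac{2n+2}t\,\E\Big[\frac1\zeta-\frac1{\tilde\zeta}\,\Big|\,y\Big]
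=e^{-\theta(z)}+e^{\theta(z-1)}-\frac zt+O\Big(\frac1t\Big)=\Xi+O\Big(\frac q\eta+\frac1t\Big).
\end{equation}

Multiply by $\Psi(y)=\bar\Xi|\Xi|^{2p-2}$ and take expectations. On the left, $\Psi(y)$ may be replaced by $\Psi(y)-\Psi(y^+)$. By (\ref{mult}), one step changes $q$ by a bounded factor and $\Xi$ by $O(q/|\zeta|^2)$. Thus
$$|\Psi(y)-\Psi(y^+)|\le C\,\Gamma/|\zeta|^2,\qquad\Gamma:=q\,(|\Xi|+q/\eta)^{2p-2},$$
and the values of $\Gamma$ at $y$, $y^+$, $\tilde y$ are comparable. Now use $|\zeta|^{-2}|\tilde\zeta|^{-1}\le|\zeta|^{-3}+|\tilde\zeta|^{-3}$, exchangeability, and $\E[|\zeta|^{-3}|\,y]\le|\im G|/\eta^2\le q/(t\eta^2)$. This gives
$$\E|\Xi|^{2p}\le C\,\E\big[(q/\eta)^2(|\Xi|+q/\eta)^{2p-2}+(q/\eta+1/t)|\Xi|^{2p-1}\big],$$
and hence $\|\Xi\|_{2p}\le C\|q\|_{2p}/\eta+C/t$.

Let $\psi=2\sinh(\theta/2)$, $\psi_0=2\sinh(\theta_0/2)$ and $d=\min_\pm|\psi\pm\psi_0|$. Then
$$|\Xi|=|\psi^2-\psi_0^2|\ge\tfrac12d(d+|\psi_0|),\qquad q\le C(d+d^2+|\psi_0|+|\psi_0|^2)+\frac1\eta,\qquad\frac1t\le\frac{|\psi_0|^2}\eta.$$
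Absorbing the terms containing $d$ into the left side, we get
$$\big\|d^2+d|\psi_0|\big\|_{2p}\le C|\psi_0|(1+|\psi_0|)/\eta+C/\eta^2 .$$
Considering separately $|\psi_0|\le1/\eta$ and $|\psi_0|>1/\eta$ gives $\|d\|_{2p}\le C(1+|\psi_0|)/\eta$.

It remains to see that $|\im(\theta-\theta_0)|\le Cd/(1+|\psi_0|)$. This is trivial unless the ratio is small. We have $|2\cosh(\theta_0/2)|=|z/t+2|^{1/2}\ge c(1+|\psi_0|)$. So there is $\theta_1$ within $Cd/(1+|\psi_0|)$ of $\theta_0$ with $2\sinh(\theta_1/2)=\pm\psi$. Then $\theta\equiv\pm\theta_1$ modulo $2\pi i$, so $\im\theta=\operatorname{dist}(\im\theta_1,2\pi\mathbb Z)$, and the bound follows. \epf

\subsection{Consequences at the edge}

Introduce the scaled quantities
$$p_j=\eps(h_j-2t-a),\qquad S_K(x)=\eps^{-1}s(2t+a+x/\eps)-\sum_{j\le K}\frac1{x-p_j},$$
and their deterministic counterparts
$$\gamma_r=-(3\pi r/2)^{2/3},\qquad U_K(x)=-\sqrt x-\int_0^K\frac{dr}{x-\gamma_r}.$$
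The function $U_K$ is analytic off $(-\infty,\gamma_K]$, with $U_K'(x)=-\int_K^\infty(x-\gamma_r)^{-2}dr$. Recall that $p_1=O_P(1)$ by \cite{BR}.

\begin{prop}\label{rig}
Let $K\to\infty$ with $K\le t^{2/5}$, and put $D=|\gamma_K|$.
\begin{itemize}
\item[(a)] If $R/t^{1/3}\to\infty$, then $f(z)=O_P(1/R)$ uniformly for $(z-2t)/R$ in a compact subset of the right half plane.
\item[(b)] For each $\delta>0$ there is $\Lambda=O_P(1)$ such that $|p_j-\gamma_j|\le\Lambda j^{\delta-1/3}+C\eps^2j^{4/3}$ for all $j$, and $p_j\le-cj^{2/3}$ for $j\ge\Lambda$.
\item[(c)] $\max_{k\le K}|\sum_{j\le k}(p_j-\gamma_j)|=O_P(D)$.
\item[(d)] $S_K(x)=U_K(x)+O_P(1/D)$ uniformly for $x/D$ in a compact subset of $\mathbb C\setminus(-\infty,-1]$.
\end{itemize}
\end{prop}

\pf Write $\eta=|\im z|$. Fix $A$ large and $\delta$ small, and let $\Lambda_R$ be the least number such that
\begin{equation}\label{LR}
|f(z)|\le\Lambda_R\,\eta^{-1}(R/\eta)^\delta\qquad(|z-2t|\le AR,\ \operatorname{Re}z\ge0).
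\end{equation}
If $p\delta\ge2$, subharmonicity on discs of radius $\eta/2$ gives $\Lambda_R^p\le CR^{-2}\iint|\eta f|^p$, the integral being over the union of these discs. By Proposition \ref{ll}, every moment of $\Lambda_R$ is bounded uniformly in $R$ and $n$.

Bounds of this type extend across intervals of analyticity. Indeed, on the circle with real diameter $[\alpha,\beta]$ we have $|(z-\alpha)(z-\beta)|=(\beta-\alpha)\eta$. So if $g$ is analytic on the closed disc and $|g|\le\eta^{-3}$ on its boundary, the maximum principle gives
\begin{equation}\label{mp}
|g(z)|\le(\beta-\alpha)^3|(z-\alpha)(z-\beta)|^{-3}
\end{equation}
inside. Since $p_1=O_P(1)$, this proves (a).

Next let $t^{1/3}\le R\le t/10$ and suppose $h_1\le2t+R$. For $2t-3R\le u\le2t+R$,
$$I(u):=\sum_j(h_j-u)_+-\int(v-u)_+\chi(v)\,dv=\frac1{2\pi i}\oint(z-u)f(z)\,dz,$$
where the contour bounds the rectangle $[u,2t+2R]\times[-R,R]$. By (\ref{LR}) and (\ref{mp}),
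\begin{equation}\label{I}
|I(u)|\le C\Lambda_RR,\qquad|I(u-r)-I(u)|\le C\Lambda_R\,r(R/r)^\delta\quad(0<r\le R).
\end{equation}
For the second bound, compute $I(u-r)$ on the same rectangle with $[u-r,u]\times[-r,r]$ attached. In the difference, the factor multiplying $f$ is $O(\eta)$ on the small rectangle and equals $r$ elsewhere.

The counting function of the $h_j$ is monotone. Taking $r=(t/R)^{1/2}$ in (\ref{I}) therefore gives
$$\Big|\#\{j:h_j>u\}-\int_u^\infty\chi\Big|\le C(1+\Lambda_R)(R^3/t)^{\delta/2}\qquad(2t-2R\le u\le2t).$$
Apply this with $R=2^it^{1/3}$, noting that $\sup_i2^{-i\delta}\Lambda_R=O_P(1)$. By (\ref{chi}) the scaled quantiles of $\chi$ are $\gamma_j+O(\eps^2j^{4/3})$. After renaming $\delta$, this proves (b) for $j\le ct$. For larger $j$ we have $-p_j\asymp\eps j$ w.h.p., because the $h_j$ are strictly decreasing integers with $h_j\ge-j$. This completes (b).

For (c) take $R=t^{1/3}D$. We have $\sum_{j\le k}h_j=\min_u(\sum_j(h_j-u)_++ku)$, and likewise for the integrated quantiles of $\chi$. So (c) follows from the first bound in (\ref{I}), since $\eps^2K^{7/3}+\eps K=O(D)$.

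For (d), let $x=O(D)$ and $\eta=|\im x|$. Since $\eps^2D^{3/2}=O(1/D)$, (\ref{LR}) gives $S_0(x)+\sqrt x=O_P(D/\eta^2)$. Write
$$\frac1{x-p_j}-\frac1{x-\gamma_j}=\frac{p_j-\gamma_j}{(x-\gamma_j)^2}+\frac{(p_j-\gamma_j)^2}{(x-\gamma_j)^2(x-p_j)}.$$
Sum over $j\le K$, using (c) and summation by parts for the first term, and (b) for the second. We find $S_K-U_K=O_P(D^2/\eta^3)$. As $p_{K+1}/D\to-1$ in probability, (\ref{mp}) gives (d). \epf

\section{The Even Rows in Total Variation}

Let $\nu_1,\nu_2,\dots$ be uniform on $[-\frac12,\frac12]$, independent of each other and of $y$. In this section we prove the following.

\begin{prop}\label{tv}
Let $L=o(t^{2/5})$ and $\hat n\ge n$. The total variation distance between the laws of
$$\big(\eps(y_j+\nu_j-2t-a)\big)_{j\le L}\qquad\mbox{and}\qquad\big(\hat\eps(\hat y_j+\hat\nu_j-2\hat t-a)\big)_{j\le L}$$
tends to zero.
\end{prop}

As in \cite{BEY,GH}, we condition on the particles outside a window. Choose $K\to\infty$ divisible by $16$, with $L=o(K)$ and $K=o(t^{2/5})$. The window has width $R=t^{1/3}|\gamma_{2K}|$, and
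\begin{equation}\label{small}
K/R\to0,\qquad KR/t\asymp K^3/R^2\asymp R^{5/2}t^{-3/2}\to0 .
\end{equation}
The same $K$ is used for the hatted involution.

\subsection{Passage to a continuous log-gas}

\begin{lemma}\label{cont}
The vector $((y_j+\nu_j-2t-a)/R)_{j\le K}$ is within $o(1)$ in total variation of a vector $x$ with the following properties.
\begin{itemize}
\item[(A)] Given a $\sigma$-field $\mathcal F$, it has density proportional to $\Delta(x)^4e^{H(x)}$ on $T>x_1>\dots>x_K>x_{K+1}$. Here $T=1+o(1/K)$ is not random, while $x_{K+1}$ and the locally Lipschitz function $H$ are $\mathcal F$-measurable. Uniformly over $i$ and the points with $x_i\ge-0.9$,
$$\partial_iH(x)=Kg(x_i)+O_P(1),$$
where $g$ is a fixed smooth function on $(-1,\infty)$ with $g'<0$.
\item[(B)] $\max_{k\le K}|\sum_{j\le k}(x_j+(j/K)^{2/3})|=O_P(1)$, and $\max_{j\le K}|x_j+(j/K)^{2/3}|\to0$ in probability.
\end{itemize}
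\end{lemma}

\pf We first soften the constraint $|\mu|=2n$. Replace $n$ by a variable $n^*$ with $\Pr(n^*=r)$ proportional to $n^re^{-|r-n|/R}/r!$. Then $n^*-n=O_P(R)$. A step of the growth process moves one of the first $K$ particles with probability $O(K/t)$. By (\ref{small}), the replacement changes their law by $o(1)$. Also $\sqrt{2n^*}=t+o(1)$ w.h.p., so Lemma \ref{gap} and Proposition \ref{rig} continue to apply.

Work for the moment in unscaled coordinates, and let $\mathcal F$ be generated by $(y_j)_{j>K}$. Let $M\to\infty$ in (\ref{Q}). The conditional weight of $(y_1,\dots,y_K)$ is then $P(y)\prod_{i\le K,\,j>i}(1-d_{ij}^{-2})$, where
$$P(x)=P_0(x)\,e^{-|\sum_ix_i-\mathrm{const}|/R},\qquad P_0(x)=\Delta(x)^4\prod_{i\le K}\mathcal W(x_i),$$
$$(\log\mathcal W)'(x)=\lim_{M\to\infty}\Big(\sum_{K<j\le M}\frac4{x-y_j}-2\log\frac{2M}t\Big).$$
Choose a half-integer $T_0=2t+R+O(1)$, and normalize $P$ to be a probability density on $\Omega=\{T_0>x_1>\dots>x_K>y_{K+1}\}$. It is log-concave. We show that w.h.p.\ it is within $o(1)$ of the conditional law of $y+\nu$.

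Put $x_j=y_j$ for $j>K$, and define
$$\mathcal E(x)=\sum_{i<2K}(x_i-x_{i+1})^{-2}.$$
Since $y_{2K}\ge2t-2R$ w.h.p., Lemma \ref{gap} shows that $\mathcal E(y)\to0$ in probability. Choose $\varrho\to0$ slowly. Then w.h.p.\ the event $\{\mathcal E(y)\le\varrho,\ y_1<T_0\}$ has conditional probability $1-o(1)$.

By convexity, $(x_i-x_j)^{-2}\le(j-i)^{-3}\sum_{i\le r<j}(x_r-x_{r+1})^{-2}$. Together with a classical identity this gives
$$\sum_{i\le2K}\Big(\sum_{j\le2K,\,j\ne i}\frac1{x_i-x_j}\Big)^2=\sum_{i\ne j\le2K}\frac1{(x_i-x_j)^2}\le C\mathcal E(x).$$
By Proposition \ref{rig}, w.h.p.\ the terms with $j>2K$ and the logarithm together contribute $O(K/R)$ to $(\log\mathcal W)'$, and $\sum_{j>2K}(x_i-y_j)^{-2}=O(K/R^2)$. Thus, throughout $\Omega$,
$$|\nabla\log P_0(x)|^2+\sum_{i\le K,\,j>i}(x_i-x_j)^{-2}\le C\mathcal E(x)+CK^3/R^2 .$$
Consider a lattice point $y\in\Omega$ with $\mathcal E(y)\le16\varrho$. The product of the factors $1-d_{ij}^{-2}$ is $1-o(1)$. By Taylor's formula and (\ref{small}),
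$$\log P(y+\nu)-\log P(y)=\nu\cdot\nabla\log P_0(y)+o(1).$$
The $\nu_i$ are independent, centred and bounded, so $P(y+\nu)/P(y)\to1$ in $L^1(d\nu)$, uniformly in $y$.

It follows that $P$, conditioned on the union of the unit cubes centred at these points, is within $o(1)$ of the conditional law of $y+\nu$. We must still show that this union carries almost all the mass of $P$. Let $\Omega_r=\{x\in\Omega:\mathcal E(x)\le r\}$. The union contains $\Omega_{8\varrho}$, and $y+\nu\in\Omega_{2\varrho}$ with conditional probability $1-o(1)$. Therefore
$$P(\Omega_{8\varrho})\le(1+o(1))P(\Omega_{2\varrho}).$$
On the other hand $\frac12(\Omega_{2\varrho}+\Omega)\subset\Omega_{8\varrho}$, since taking a midpoint at worst halves each gap. Log-concavity and the Pr\'ekopa--Leindler inequality give $P(\Omega_{8\varrho})\ge P(\Omega_{2\varrho})^{1/2}$. Hence $P(\Omega_{2\varrho})\to1$, as required.

Now draw $x$ from $P$ and rescale. Property (A) follows from Proposition \ref{rig}(d), with $Kg(x)=2|\gamma_{2K}|\,U_{2K}(|\gamma_{2K}|x)$. Here the exponential factor in $P$, and the replacement of $y_j+1$ by $y_j$ in $S_{2K}$, each contribute $O(1)$ to $\partial_iH$. Property (B) is inherited from Proposition \ref{rig}(b),(c). \epf

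\subsection{Monotonicity}

For probability densities on $\mathbb R^k$, write $P\preceq P'$ if $P(x)P'(x')\le P(x\wedge x')P'(x\vee x')$ for all $x,x'$. We use the four functions theorem in the form of \cite{KR}: if non-negative functions satisfy $f_1(x)f_2(x')\le f_3(x\wedge x')f_4(x\vee x')$, then $\int f_1\int f_2\le\int f_3\int f_4$. It implies that $\preceq$ passes to marginals, and that $P\preceq P'$ yields a coupling with $x\le x'$ coordinatewise. Let $\langle P,P'\rangle=\int\sqrt{PP'}$, so that the total variation distance is at most $(2-2\langle P,P'\rangle)^{1/2}$.

\begin{lemma}\label{sand}
If $P_-\preceq P\preceq P_+$, then $\langle P_-,P_+\rangle\le\langle P_-,P\rangle\langle P,P_+\rangle$.
\end{lemma}

\pf Multiplying the two defining inequalities and taking square roots gives
$$\sqrt{P_-P_+}(x)\,P(x')\le\sqrt{P_-P}(x\wedge x')\,\sqrt{PP_+}(x\vee x').$$
Apply the four functions theorem. \epf

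Let $x$ and $\hat x$ be the vectors of Lemma \ref{cont} for the two involutions. Let $P_k$ be the density of $(x_1,\dots,x_k)$ given $\mathcal F$ and $(x_j)_{j>k}$. Let $P_k^\delta$ be its translate by $\delta$ in every coordinate.

\begin{lemma}\label{comp}
There is a constant $C_0\ge16$ with the following property. Fix $\Lambda\ge1$ and $C_1\ge C_0\Lambda$, put $\delta=C_1/K$, and let $n$ be large. Suppose that both error terms in (A) are at most $\Lambda$, that $x_{k+1},\hat x_{k+1}>-0.8$, and that
\begin{equation}\label{maj}
\sum_{k<j\le r}(\hat x_j+\delta-x_j)\ge0\qquad(k<r\le K).
\end{equation}
Then $P_k\preceq\hat P_k^\delta$.
\end{lemma}

\pf On ordered vectors $\Delta(x)\Delta(x')\le\Delta(x\wedge x')\Delta(x\vee x')$, as one checks factor by factor (cf.\ \cite{KR,BKM}). Both walls for $\hat P_k^\delta$ lie weakly to the right of the corresponding walls for $P_k$. The segments from $x\wedge x'$ to $x$ and from $x'$ to $x\vee x'$ move the same coordinates through the same positions. So it suffices to compare the logarithmic derivatives of the remaining factors at a position $u$ allowed by both densities. We have
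$$\sum_{k<j\le K}\frac4{u-x_j}+Kg(u)+\Lambda\le\sum_{k<j\le K}\frac4{u-\hat x_j-\delta}+Kg(u-\delta)-\Lambda .$$
The sums are ordered by the weak majorization (\ref{maj}), since $v\mapsto1/(u-v)$ is convex and increasing for $v<u$. The other terms are ordered when $C_0$ is large, since $g'<0$. \epf

\subsection{Proof of Proposition \ref{tv}}

Fix a small $\varrho>0$. Call $x$ regular if the two $O_P(1)$ quantities in Lemma \ref{cont} are at most $\Lambda$, and $\max_j|x_j+(j/K)^{2/3}|\le0.01$. Choose $\Lambda$ so that each of $x,\hat x$ is regular with probability at least $1-\varrho$. Put $\delta=C_0\Lambda/K$ and $\delta_1=\delta/\varrho$.

\smallskip
{\it A one-sided coupling.} Start with independent copies. If both are regular, then $\sum_{j\le k}(\hat x_j+\delta-x_j)$ is within $2\Lambda$ of $k\delta$. Its minimum over $K/4\le k\le K$ is therefore attained at some $k\le K/2$, and there (\ref{maj}) holds.

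Take the largest $k\in[K/4,K/2]$, if there is one, at which the hypotheses of Lemma \ref{comp} hold. Whether this index equals a given $k$ is determined by $\mathcal F$, $\hat{\mathcal F}$ and the coordinates beyond $k$. We can thus resample the first $k$ coordinates of both vectors monotonically, without changing either law. With probability at least $1-4\varrho$ the new vectors are regular and satisfy $x_j\le\hat x_j+\delta$ for $j\le K/4$. On this event
$$\sum_{j\le K/4}|x_j-\hat x_j|\le2\Lambda+K\delta/2\le K\delta .$$

\smallskip
{\it A two-sided comparison.} On the same event, all but at most $\varrho K$ of the indices $k\le K/8$ satisfy
\begin{equation}\label{two}
\Big|\sum_{k<j\le r}(x_j-\hat x_j)\Big|\le\delta_1(r-k)\qquad(k<r\le K).
\end{equation}
For $r\le K/4$ this is the one-sided Hardy--Littlewood maximal inequality. For $r>K/4$ the left side is at most $4\Lambda\le\delta_1K/8$. Hence there is a non-random $k\in[K/16,K/8]$ for which regularity and (\ref{two}) hold with probability at least $1-20\varrho$. Lemma \ref{comp} then gives
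\begin{equation}\label{sw}
\hat P_k^{-\delta_1}\preceq P_k\preceq\hat P_k^{\delta_1},\qquad\hat P_k^{-\delta_1}\preceq\hat P_k\preceq\hat P_k^{\delta_1}.
\end{equation}

\smallskip
{\it The cost of a shift.} We use two opposite deformations, as in Pfister's proof of the Mermin--Wagner theorem \cite{Pf}. For $0<\beta<0.05$ let $\phi$ equal $1$ on $[-\beta,\beta]$, vanish outside $[-2\beta,2\beta]$, and be linear in between. The maps $T_\pm:x_i\mapsto x_i\pm\delta_1\phi(x_i)$ are bijections of the support of $\hat P_k$. The images of $\hat P_k$ under $T_\pm^{-1}$ have densities $\hat P_k(T_\pm x)\prod_i(1\pm\delta_1\phi'(x_i))$. In their geometric mean the first order terms cancel, apart from the error in (A). So this mean is at least $\hat P_k(x)e^{-C\mathcal R(x)}$, where
$$\mathcal R(x)=\delta_1^2\sum_{i<j\le K}\Big(\frac{\phi(x_i)-\phi(x_j)}{x_i-x_j}\Big)^2+\Big(K\delta_1^2+\Lambda\delta_1+\frac{\delta_1^2}{\beta^2}\Big)\#\{i:|x_i|\le2\beta\}.$$
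Recall that $K\delta_1$ is constant. By (B) the sums become Riemann sums, and scaling shows that w.h.p.
$$\mathcal R(\hat x)\le C(K\delta_1)^2\beta+C\Lambda K\delta_1\beta^{3/2}.$$
Since $L=o(K)$, w.h.p.\ the first $L$ coordinates lie in $[-\beta/2,\beta/2]$, where $T_\pm^{-1}$ are translations.

Passing to marginals does not decrease $\langle\cdot,\cdot\rangle$, and $\beta$ is arbitrary. Hence, on the event (\ref{sw}), the marginals of $\hat P_k^{\pm\delta_1}$ on the first $L$ coordinates have $\langle\cdot,\cdot\rangle\to1$ in probability. By Lemma \ref{sand}, the corresponding marginals of $P_k$ and $\hat P_k$ are both within $o(1)$ of that of $\hat P_k^{\delta_1}$. Averaging over the conditioning bounds the distance in Proposition \ref{tv} by $20\varrho+o(1)$. \epf

\section{The Odd Rows}

\subsection{Comparison of the secular equations}

Suppose $l=o(n^{1/5})$. Choose an even $L\ge2l$ with $t^{2/5}/\log t\le L=o(t^{2/5})$, and put
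$$D=|\gamma_L|=\eps^{-4/5+o(1)},\qquad b=2w,\qquad x_0=\eps^{-8/7}.$$
From now on roots and holes are measured in scaled coordinates. The function $\sM(x)=\eps^{-1}\mathcal M(2t+a+x/\eps)$ has poles $p_j$ with residues $\xi_j$. By Proposition \ref{sec}, the rows are obtained by rounding down the roots $x_j$ of $\sM=v$, where
\begin{equation}\label{lev}
v=v_m/\eps=b+O_P(\eps^{-1}m^{-1/2}).
\end{equation}

For each $n$ take $\hat m=[\hat t-2w\hat t^{2/3}]$, with $\hat n$ so large that $\hat\eps\le\eps^4$ and $\hat v=b+O_P(\eps^4)$. By (\ref{FNR}) we may also require a coupling in which w.h.p.
\begin{equation}\label{hatX}
|\hat\eps(\hat k_j-2\hat t-a)-X_j|\le\eps^4\qquad(j\le l).
\end{equation}
Couple the even rows by Proposition \ref{tv}. Then w.h.p.
\begin{equation}\label{poles}
-\tfrac12-o(1)\le(p_j-\hat p_j)/\eps\le\tfrac32+o(1)\qquad(j\le L).
\end{equation}

Use the same weights $\xi_j$ for $\sM$ and $\hat\sM$. Let $\sM^\circ$ be obtained from $\hat\sM$ by moving its first $L$ poles to $p_1,\dots,p_L$. The derivative of a root $x$ with respect to the pole $p_j$ is $\xi_j(x-p_j)^{-2}/\sum_i\xi_i(x-p_i)^{-2}$. These derivatives are non-negative and sum to one. Therefore, for any level $W$ and $j\le l$,
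\begin{equation}\label{hyb}
\mbox{the $j$th roots of $\sM^\circ=W$ and $\hat\sM=W$ also satisfy the bounds (\ref{poles}).}
\end{equation}
The difference $e=\sM-\sM^\circ$ involves only the poles beyond $L$.

\begin{lemma}\label{far}
W.h.p., $|e(x)|\le\eps^{2/5}+C\eps^2x_+^{3/2}$ and $|e'(x)|\le C\eps^{10/7}$ for $\gamma_{3L/4}\le x\le x_0$.
\end{lemma}

\pf Given the poles, $e$ has mean $S_L-\hat S_L$. By Proposition \ref{rig}(d), at $x=0$ this mean is $O_P(1/D)$ and its derivative is $O_P(1/D^2)$. By Proposition \ref{rig}(b),
$$|p_j-\hat p_j|\le\Lambda j^{\delta-1/3}+C\eps^2j^{4/3},\qquad\Lambda=O_P(1).$$
The conditional variances of $e(0)$ and $e'(0)$ are thus bounded by constant multiples of
$$\sum_{L<j\le t}\frac{|p_j-\hat p_j|^2}{j^{8/3}}+\sum_{j>t}j^{-4/3}=O_P(\eps),\qquad
\sum_{j>L}\frac{|p_j-\hat p_j|^2}{j^4}=O_P(\eps^4).$$
So $e(0)\prec\eps^{1/2}$ and $e'(0)\prec\eps^{8/5}$. W.h.p.\ $\sum_{j\le r}\xi_j\le2r$ for all $r\ge L$, and then
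$$|e''(x)|\le C\sum_{j>L}\frac{\xi_j|p_j-\hat p_j|}{(x_++j^{2/3})^4}\le\frac{t^\delta}{(D+x_+)^3}+\frac{C\eps^2}{(D+x_+)^{1/2}}.$$
Integrate twice, noting that $\eps^2\sqrt{x_0}=\eps^{10/7}$ and $\eps^{8/5}x_0=\eps^{16/35}$. \epf

Let $\sN$ denote any of $\sM,\sM^\circ,\hat\sM$. If $x\to\infty$ is non-random and $x\le x_0$, then w.h.p.
\begin{equation}\label{right}
\sN(x)=-(1+o(1))\sqrt x,\qquad|\sN'(x)|\asymp\sum_j(x-p_j)^{-2}\asymp x^{-1/2}.
\end{equation}
This follows from Proposition \ref{rig}(a),(b), Chebyshev's inequality and Lemma \ref{far}. We also need a lower bound for the slope between the poles.

\begin{lemma}\label{slope}
On $J=[\gamma_{3L/4},\log t]$ we have $1+|x|+\sN(x)^2\prec|\sN'(x)|$. Moreover, w.h.p.\ $|(\sM^\circ)'(x)|\ge c\,\sM^\circ(x)^2/\log t$ at every $x\in J$ with $|\sM^\circ(x)|\ge(\log t)/(4\eps)$.
\end{lemma}

\pf Write $p_i$ for the poles of $\sN$, and let $j$ be the first index with $p_j<x$. Then $1+|x|\prec j^{2/3}$, and w.h.p.\ $j\le4L/5$. For a suitable $C$, w.h.p.\ every block of $[C\log t]$ consecutive weights among the first $L$ has sum of order $\log t$. By Proposition \ref{rig}(b), the poles of the block starting at $j$ satisfy $|x-p_i|\prec j^{-1/3}$. Hence $j^{2/3}\prec|\sN'(x)|$.

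Fix a small $\delta>0$, put $r=\min(L,[t^\delta j])$, and split $\sN(x)$ into three parts.

The poles with $i>r$, together with the constant in (\ref{sM}), contribute $U_r(x)+O_P(1)=O(r^{1/3})$. Here we use Proposition \ref{rig}(d) beyond $L$ and (b) between $r$ and $L$. The weights are removed by summation by parts, since $\sup_kk^{-3/5}|\sum_{i\le k}(\xi_i-1)|<\infty$ almost surely.

The poles with $i\le r$ and $|i-j|>t^\delta$ satisfy $|x-p_i|\ge c|i-j|r^{-1/3}$. They contribute $O(r^{1/3}\log^2t)$.

The remaining poles contribute at most $(Ct^\delta|\sN'(x)|)^{1/2}$, by the Cauchy--Schwarz inequality. This proves the first claim.

For the second claim, apply Cauchy--Schwarz only to $|i-j|\le\log t$, which gives $(C\log t\,|\sN'(x)|)^{1/2}$. The first $L$ poles of $\sM^\circ$ are at least $\eps$ apart. So those with $\log t<|i-j|\le t^\delta$ contribute at most $C\delta\eps^{-1}\log t$. The first two parts are $o(1/\eps)$. Now take $\delta$ small. \epf

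\subsection{Proof of Theorem \ref{T1}, parts (i) and (ii)}

By Proposition \ref{tv} and (\ref{hatX}), w.h.p.\ $y_j+\nu_j=Y_{2j}+O(1/t)$ for $2j\le l$. As $l=o(t)$, w.h.p.\ none of these $\nu_j$ is within $O(1/t)$ of $\pm\frac12$. This proves the statement about the even rows.

For the odd rows we will find a level $W$ such that, w.h.p.\ and for all relevant $j$,
\begin{equation}\label{goal}
\mbox{$x_j$ and $\hat x_j$ are within $o(\eps)$ of the $j$th roots of $\sM^\circ=W$ and $\hat\sM=W$ respectively.}
\end{equation}
Then (\ref{hyb}), rounding down, and (\ref{hatX}) give $|k_j-Y_j|\le\frac32+o(1)$. The hypothesis of (ii) says that $-b\le o(\eps^{-4/7})$. The following two cases therefore cover both (i) and (ii).

\smallskip
{\it Case 1: $|b|\ge\eps^{-1/2}$, with $j=1$ omitted if $b<0$.} Take $W=b$. By (\ref{right}), the roots concerned lie in $J$. By (\ref{lev}) and Lemma \ref{far},
$$\sM^\circ(x_j)-b=O_P(\eps^{2/5}+\eps^{-1}m^{-1/2})$$
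uniformly in $j$, and this is $o(|b|)$ w.h.p. By Lemma \ref{slope}, the distance from $x_j$ to the root of $\sM^\circ=b$ is $\prec(\eps^{2/5}+\eps^{-1}m^{-1/2})/b^2$. For $m\ge t/2$ this expression is $O(\eps^{7/5})$. For $\sqrt t\le m<t/2$ we have $b\ge c/\eps$, and it is $O(\eps t^{-1/4})$. For $m<\sqrt t$ we have $b\ge(\log t)/(2\eps)$, and the second part of Lemma \ref{slope} bounds the distance by $O_P(\eps/\log t)$. The hatted roots are handled by the first part of that lemma, since $\hat v-b=O_P(\eps^4)$.

\smallskip
{\it Case 2: $|b|=o(\eps^{-4/7})$.} Here the error in (\ref{lev}) can move a root by many lattice spacings. We compensate by a small change of the weights. Put $x_*=4b^2+\log t$, so that $x_*=o(x_0)$. Since $\eps^2x_0^{3/2}=\eps^{2/7}$, we can choose $\sigma$ with
$$\eps^{2/5}+\eps^2x_*^{3/2}=o(\sigma),\qquad\sigma=o(\eps^{2/7}).$$
Let $\tau_0=\sigma\sqrt{x_0}$, and for $|\tau|\le\tau_0$ set
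$$\xi_j^\tau=\xi_j\Big(1+\frac\tau{x_0-p_j}\Big).$$
Given the poles, the squared Hellinger distance between the laws of $\xi^\tau$ and $\xi$ is at most $C\tau_0^2\sum_j(x_0-p_j)^{-2}=O(\sigma^2\sqrt{x_0})=o(1)$. We may therefore build the rows from $\xi^\tau$, with $\tau$ independent and uniform on $[-\tau_0,\tau_0]$.

Put $A=-\sM(x_0)=(1+o(1))\sqrt{x_0}$. By partial fractions the new function is
$$\sM^\tau(x)=\sM(x)+\tau\,\frac{\sM(x)+A}{x_0-x}.$$
Let $v(\tau)$ be its $m$th largest value at the holes. This is continuous and piecewise linear in $\tau$. If $k$ is the hole at which it is attained, then
$$v'(\tau)=\frac{v(\tau)+A}{x_0+\tau-k}.$$
By (\ref{right}), $\sM^\tau(x_*)<b-1$ for all $\tau$. So whenever $v(\tau)\ge b-1$ we have $k<x_*$ and $v'(\tau)>0$. Applying (\ref{lev}) to $\xi^{\pm\tau_0}$ gives $v(\pm\tau_0)=b+O_P(\eps^{1/2})$. Consequently w.h.p.\ $v$ is increasing, and
\begin{equation}\label{var}
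\sup_\tau|v(\tau)-b|+\int_{-\tau_0}^{\tau_0}|v'(\tau)|\,d\tau=o(\sigma).
\end{equation}

The roots $x_j(\tau)$ of $\sM^\tau=v(\tau)$ lie below $x_*$. Rearranging their equation gives
$$\sM^\circ(x)=V(\tau,x),\qquad V(\tau,x):=v(\tau)-\tau\,\frac{v(\tau)+A}{x_0+\tau-x}-e(x).$$
By Lemma \ref{far} and (\ref{var}), on $[\gamma_{3L/4},x_*]$ we have
\begin{equation}\label{V}
V=b-\frac\tau{\sqrt{x_0}}+o(\sigma),\qquad\partial_xV=O(\eps^{10/7}),\qquad\partial_\tau V=(1+o(1))v'-\frac{1+o(1)}{\sqrt{x_0}}.
\end{equation}
Define $W(\tau)=\sM^\circ(x_1(\tau))$. By (\ref{right}), $|(\sM^\circ)'|\ge c\eps^{4/7}$ on $(p_1,x_0]$. Implicit differentiation thus gives $W'=(1+o(1))\partial_\tau V$, and hence $\int|W'+x_0^{-1/2}|\,d\tau=o(\sigma)$. For any measurable $\varphi$ with $|\varphi|\le1$ it follows that
$$\frac1{2\tau_0}\int_{-\tau_0}^{\tau_0}\varphi(W)\,d\tau=-\frac1{2\sigma}\int_{-\tau_0}^{\tau_0}\varphi(W)W'\,d\tau+o(1)=\frac1{2\sigma}\int_{b-\sigma}^{b+\sigma}\varphi(u)\,du+o(1).$$
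So, given the poles and $\xi$, the law of $W(\tau)$ is w.h.p.\ within $o(1)$ of the uniform law on $[b-\sigma,b+\sigma]$.

The same argument applies to the hatted involution, with the same $x_0$ and $\sigma$ and without the term $e$. It gives the same conclusion for $\hat W(\hat\tau)=\hat\sM(\hat x_1(\hat\tau))$. Couple $\tau$ and $\hat\tau$, conditionally on the poles and $\xi$, so that $W=\hat W$ w.h.p. Then (\ref{goal}) holds for $j=1$ with no error. For $2\le j\le l$, (\ref{V}) gives
$$|\sM^\circ(x_j)-W|\le C\eps^{10/7}(x_1-x_j)\prec\eps^{10/7}(1+b^2+|x_j|).$$
Between $x_j$ and the $j$th root of $\sM^\circ=W$ we have $\sM^\circ=b+o(1)$. By Lemma \ref{slope} their distance is $\prec\eps^{10/7}$. The same holds with hats, and (\ref{goal}) follows. \epf

\subsection{Proof of Theorem \ref{T2}}

We return to unscaled coordinates. Given $\mu$, the law of $\lambda$ is $P_m(\lambda)=m!\,\omega(\lambda)/\omega(\mu)$. We compare different values of $m$ by changing the first row only.

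Suppose first that $\kappa\to\infty$. Put $\rho(m)=m+t^2/m$, $R=\rho(m)-2t$ and $V=m-\kappa$. Then $\theta_0(\rho(m))=\log(m/t)$ and $\theta_0'(\rho(m))=1/V$. Considering $m\le2t$ and $m>2t$ separately, one finds
$$R/t^{1/3}\to\infty,\qquad\varsigma\to\infty,\qquad\varsigma\le V/\varsigma=o(R).$$
At $x=2t+R/2$ and $x=2t+2R$, Propositions \ref{sec} and \ref{rig}(a) give
$$\mathcal M(x)-v_m=\theta_0(\rho(m))-\theta_0(x)+O_P(V^{-1/2}).$$
The main term has order $R/V\gg V^{-1/2}$, with opposite signs at the two points. So w.h.p.\ $\lambda_1$ lies between them, up to rounding.

Now let $\lambda_1-2t\asymp R$. By (\ref{pdf}), the interlacing of $k$ and $h$, and Proposition \ref{rig}(a),
$$\log\frac{P_{m+1}(\lambda+e_1)}{P_m(\lambda)}=\log\frac mt+s(k_1)+O(1/R)=\theta_0(\rho(m))-\theta_0(\lambda_1)+O_P(1/R).$$
The bound on the error depends only on $\mu$. Fix $\alpha\in\mathbb R$ and let $r=[\alpha V/\varsigma]$. Iterating, we get
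$$\log\frac{P_{m+r}(\lambda+re_1)}{P_m(\lambda)}=\int_0^r\big(\theta_0(\rho(m+u))-\theta_0(\lambda_1+u)\big)\,du+o(1).$$
The integral is monotone in $Z=(\lambda_1-\rho(m))/\varsigma$, and for bounded $Z$ it equals $-\alpha Z-\alpha^2/2+o(1)$. Since $P_{m+r}$ has mass one, the choices $\alpha=\pm1$ show that $Z$ is tight. The same applies with $m+r$ in place of $m$, and the standardized first row of $\lambda+re_1$ is $Z+\alpha+o(1)$. Hence any limit of the conditional laws satisfies $\E e^{-\alpha Z-\alpha^2/2}=1$ for all $\alpha$. It is therefore standard normal.

Suppose next that $\kappa\to\kappa_0$. W.h.p.\ $\mu$ has $o(n)$ rows and columns \cite{BR}. Let $\bar\lambda=(\lambda_2,\lambda_3,\dots)$ and $k=\lambda_1-m=2n-|\bar\lambda|$, so that $0\le k\le\mu_1$. The hook formula gives
$$P_m(\lambda)=\frac{\omega(\bar\lambda)}{\omega(\mu)}\frac{m!}{(m+k)!}\prod_{j\le\lambda_2}\Big(1+\frac{\bar\lambda_j'}{\lambda_1-j+1}\Big)^{-1}
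=\frac{\omega(\bar\lambda)}{\omega(\mu)}\frac{m!}{(m+k)!}\,e^{-\kappa+o(1)}.$$
Replace $m$ by $m'=[m/u]$, where $u>0$ is fixed. The set of possible $\bar\lambda$ is unchanged, and so
$$\E\Big[\prod_{i\le k}\frac{m+i}{m'+i}\,\Big|\,\mu\Big]\to e^{\kappa_0(u-1)}.$$
The choice $u=2$ shows that $k$ is tight, and the choices $u<1$ then identify the Poisson limit. \epf

\subsection{Proof of Theorem \ref{T1}, part (iii)}

We may take $a=0$. As before, $\hat n$ is chosen very large in terms of $n$, so that (\ref{hatX}) holds.

\smallskip
{\it The condition on $l$.} Let $t^{1/3}\ll R\ll t$ and $z=2t+R\zeta$, with $\zeta$ fixed and $\im\zeta>0$. The left side of (\ref{loop}) has mean zero. Expand the middle expression about $\theta_0$, using Proposition \ref{ll} and the bounds on $q$ and $(\theta-\theta_0)'$ from its proof. We obtain
$$2\sinh\theta_0\;\E(\theta-\theta_0)=(1+o(1))\,\theta_0'+O(t^{-1}+R^{-2}).$$
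With (\ref{sth}) this gives $R\,\E f(2t+R\zeta)\to-1/(4\zeta)$.

Let $\phi\ge0$ be a non-zero smooth function supported in $(-1,-\frac12)$. Put
$$\mathcal T=\sum_j\phi\Big(\frac{h_j-2t}R\Big),\qquad\mathcal T_0=\int\phi\Big(\frac{u-2t}R\Big)\chi(u)\,du .$$
By the Helffer--Sj\"ostrand formula, $\mathcal T-\mathcal T_0$ is the integral of $Rf(2t+R\zeta)$ against a fixed compactly supported kernel of size $O(|\im\zeta|)$. By Proposition \ref{ll} it is bounded in $L^2$. Its mean tends to zero by dominated convergence, because $1/\zeta$ is analytic on the support of $\phi$.

Suppose that $l\ge cn^{1/5}$ along a subsequence. Take $R=c_1t^{3/5}$, with $c_1$ so small that $y_{[l/2]}<2t-2R$ w.h.p. By (\ref{chi}),
$$\mathcal T_0=\frac{R^{3/2}}{\pi t^{1/2}}\int\phi(u)|u|^{1/2}du+\frac{R^{5/2}}{24\pi t^{3/2}}\int\phi(u)|u|^{3/2}du+o(1).$$
The second term is a positive constant. For the hatted involution take $\hat R=R(\hat t/t)^{1/3}$. The first term is then unchanged, while the second tends to zero. So in any coupling $\mathcal T-\hat{\mathcal T}$ is bounded in $L^2$ and its mean has a positive limit. But a coupling with bounded error would give $\mathcal T-\hat{\mathcal T}=O_P(t^{2/5}/R)$, which tends to zero. This is a contradiction.

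\smallskip
{\it The condition on $m$.} Suppose that $B:=-2w\ge c\eps^{-4/7}$ along a subsequence. Theorem \ref{T2} for the hatted involution shows that $(X_1-B^2)/\sqrt{2B}$ converges to a standard normal variable. For the original involution, $m=te^{\eps B}$. Hence $\eps\varsigma\le\sqrt{2B}$, and
$$\eps(m+\kappa-2t)=2\eps^{-2}(\cosh\eps B-1)\ge B^2+\frac{\eps^2B^4}{12}\ge B^2+c_2\sqrt B$$
for some $c_2>0$. Pass to a further subsequence on which one of the two cases of Theorem \ref{T2} applies. Then $\eps(\lambda_1-2t)\ge B^2+\frac12c_2\sqrt B$ with probability at least $\frac12-o(1)$. So $\lambda_1-Y_1$ cannot be bounded in probability. \epf

\end{document}
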